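# A short proof of the scaling limit of discrete fragmentation trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haas, Miermont, Pitman and Winkel proved that sampling consistent Markov branching trees with a regularly varying dislocation measure converge in probability, after rescaling, to a self-similar fragmentation tree. We prove this by dominated convergence and a Chernoff bound, with no finite-dimensional marginals and no separate tightness argument. The proof gives almost sure convergence and does not need their logarithmic moment condition.

## 1. The theorem

Let $\nu$ be a conservative dislocation measure. This is a measure on sequences $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$ with $\sum_k s_k=1$, such that $\nu(s_1=1)=0$ and $\int(1-s_1)\,\nu(d\mathbf s)<\infty$. Assume that
$$
\nu(s_1\le 1-\varepsilon)=\varepsilon^{-\gamma}\ell(1/\varepsilon),\qquad 0<\gamma<1,\quad \ell\text{ slowly varying at }\infty. \tag{1}
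$$

The *paintbox* of $\mathbf s$ is the following random partition of $\mathbb N$. Cut $[0,1]$ into intervals of lengths $s_k$, sample i.i.d. uniform points, and group the indices of points that lie in the same interval. Let $\kappa_{\mathbf s}$ be its law, and put $\kappa=\int\kappa_{\mathbf s}\,\nu(d\mathbf s)$. Write $[m]=\{1,\dots,m\}$, set $\lambda_0=\lambda_1=0$, and let
$$
\lambda_m=\kappa([m]\text{ is split})=\int\Big(1-\sum_k s_k^m\Big)\nu(d\mathbf s),\qquad m\ge2 .
$$
Then $0<\lambda_2\le\lambda_3\le\dots$, and each $\lambda_m$ is finite. Let $q_m$ be the law of the partition induced on $[m]$ under $\kappa(\,\cdot\mid [m]\text{ is split})$. Its block sizes follow the splitting rule (5) of [HMPW].

Split $[n]$ according to $q_n$, and keep splitting the blocks independently, using $q_m$ for a block of size $m$, until only singletons remain. The blocks that occur form a tree. Attach a root below $[n]$, give every edge length one, and forget the labels. This defines the law of the real tree $T_n^\circ$.

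A sequence $(T_n^\circ)$ with these laws is *strongly sampling consistent* if, given $(T_m^\circ)_{m\ge n}$, the tree $T_{n-1}^\circ$ is obtained from $T_n^\circ$ by deleting a uniform leaf and suppressing any resulting vertex of degree two.

**Theorem.** *Assume (1), and let $(T_n^\circ)$ be strongly sampling consistent. Then*
$$
\frac{T_n^\circ}{\Gamma(1-\gamma)\,n^\gamma\ell(n)}\longrightarrow\mathcal T\qquad\text{almost surely}
$$
*for the rooted Gromov–Hausdorff distance $d_{GH}$. The limit $\mathcal T$, defined on the same probability space, is a self-similar fragmentation tree with index $-\gamma$ and dislocation measure $\nu$.*

### Previous results

Theorem 2 of [HMPW] gives convergence in probability, under the additional hypothesis
$$
\int\sum_{k\ge2}s_k|\log s_k|^\rho\,\nu(d\mathbf s)<\infty\quad\text{for some }\rho>0. \tag{2}
$$
Its proof first treats the subtrees spanned by finitely many leaves, using a strong law for regenerative compositions from [GPY]. It then proves tightness. That step combines large deviations for the jumps of a subordinator, an urn inequality, moment asymptotics from [GPY], exponential moments of extinction times, and the branching property at stopping lines.

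Haas and Miermont [HM12] proved convergence in distribution for much more general Markov branching trees. For consistent families, this shows that (2) is unnecessary for convergence in distribution; see also [PRW]. Their proof also proceeds by marginals and tightness, and rests on a separate scaling limit theorem for non-increasing Markov chains [HM11]. A broader theory of invariance principles is developed in [BCR]. Curien and Haas [CH] proved almost sure convergence for the stable trees.

### What is new

We realize the limit tree, and the discrete tree with exponential edge lengths, as two metrics on the same space. Their *uniform* distance is bounded by a single integral over time. The integrand is dominated, for all blocks and all $n$ at once, using only the separation time of two labels. This step (Lemma 2) replaces both the analysis of marginals and the tightness estimate. It also proves that the limit is compact. To my knowledge, the almost sure statement is new in this generality.

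Two ingredients have precedents. Bertoin and Miermont [BM, Section 2.1] compare the number of splits with the integrated splitting rate for cut-trees. Ma [Ma, Section 2.2] does so for the height of the critical beta-splitting tree, using exponential edge lengths and a Chernoff bound, and our Lemma 3 is the same device. Counting unseparated pairs is used in [CMS] to study the time at which all labels become isolated.

## 2. The objects

From fragmentation theory we use only Kingman's representation and the constructions that define the objects.

**The homogeneous fragmentation** ([B01]; [B06, Chapter 3]). Bertoin's Poissonian construction with intensity $dt\otimes\kappa$ gives an exchangeable process $(\Pi(t))_{t\ge0}$ of partitions of $\mathbb N$, started from one block. Its restriction to $[n]$ is the following right-continuous Markov chain. Blocks evolve independently, and a block of size $m\ge2$ waits an exponential time of rate $\lambda_m$ and then splits according to $q_m$.

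Let $B_i(t)$ be the block of $\Pi(t)$ containing $i$. Let $\tau_{ij}$ be the time at which $i$ and $j$ separate, with $\tau_{ii}=\infty$. In particular,
$$
\mathbb P(\tau_{12}>t)=e^{-\lambda_2t}.
$$

For $B\subseteq\mathbb N$, put $N_n(B)=\#(B\cap[n])$ and $|B|=\limsup_n N_n(B)/n$. By Kingman's theorem [B06, Section 2.3], an exchangeable partition is a mixture of paintboxes. In general the intervals need not fill $[0,1]$, and points outside them give singletons. The Glivenko–Cantelli theorem therefore gives, for each fixed $t$,
$$
\sup_{B\in\Pi(t)}\big|N_n(B)/n-|B|\big|\longrightarrow0\quad\text{a.s.} \tag{3}
$$

**The discrete trees.** Let $T_n$ be the tree of blocks that occur in $\Pi|_{[n]}$, with a root attached below $[n]$ and unit edge lengths. Its unlabelled shape has the law of $T_n^\circ$. Deleting leaf $n$ gives $T_{n-1}$, so by exchangeability the shapes are strongly sampling consistent.

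Strong sampling consistency determines the law of the whole sequence. The space of compact rooted real trees is Polish [EPW], so almost sure convergence and the law of the limit depend only on that law. It therefore suffices to prove the theorem for $(T_n)$.

**The limit tree** ([B02]; [HM04, Section 2]; [S, Sections 2.1.3 and 3.2]). The self-similar fragmentation with index $-\gamma$ is obtained from $\Pi$ by moving the block $B_i(t)$ to time
$$
A_i(t)=\int_0^t|B_i(r)|^\gamma\,dr .
$$
The fragmentation tree $\mathcal T$ is its genealogical tree. Explicitly, take a segment of length $A_i(\infty)$ for each $i$, glue segments $i$ and $j$ along their initial parts of length $A_i(\tau_{ij})$, and take the metric completion. The root is the common initial point.

**An elementary fact about $d_{GH}$** ([BBI, Theorem 7.3.25 and its proof]). Suppose two pseudometrics on the same rooted set differ everywhere by at most $2\varepsilon$. Then the two associated metric spaces embed isometrically in a common space, with each point within $\varepsilon$ of its counterpart. In particular, their completions are at $d_{GH}$-distance at most $\varepsilon$.

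## 3. Proof of the theorem

### 3.1. The splitting rates

Hypothesis (1) enters only through the following routine lemma.

**Lemma 1.** *We have $\lambda_n\sim\Gamma(1-\gamma)n^\gamma\ell(n)$. Moreover,*
$$
\max_{0\le m\le n}\big|\lambda_m/\lambda_n-(m/n)^\gamma\big|\longrightarrow0, \tag{4}
$$
*and there is a constant $K\ge1$ such that*
$$
\lambda_m/\lambda_n\le K(m/n)^{\gamma/2}\qquad(2\le m\le n). \tag{5}
$$

*Proof.* Since $s_k\le1/2$ for $k\ge2$, we have $\sum_{k\ge2}s_k^n\le2^{1-n}(1-s_1)$. Hence
$$
\lambda_n+o(1)=\int(1-s_1^n)\,\nu(d\mathbf s)=n\int_0^\infty e^{-nx}\,\nu(s_1\le e^{-x})\,dx .
$$
The monotone function $\nu(s_1\le e^{-x})$ is asymptotic to $x^{-\gamma}\ell(1/x)$ as $x\downarrow0$. By Karamata's Abelian theorem for Laplace transforms [BGT, Section 1.7], the right side is asymptotic to $\Gamma(1-\gamma)n^\gamma\ell(n)$.

The nondecreasing functions $x\mapsto\lambda_{\lfloor nx\rfloor}/\lambda_n$ thus converge pointwise on $[0,1]$ to the continuous function $x^\gamma$. Such convergence is uniform, which is (4).

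For $m$ at least some $m_0$, (5) is Potter's bound [BGT, Theorem 1.5.6]. For $m<m_0$ it holds after increasing $K$, because $n^{\gamma/2}/\lambda_n$ is bounded. ∎

### 3.2. Two metrics on one tree

Let $G$ be the genealogical tree of $\Pi$. It consists of the half-lines $\{i\}\times[0,\infty)$, $i\in\mathbb N$, with $(i,t)$ and $(j,t)$ identified for $t\le\tau_{ij}$.

Given a measurable weight $f(B)\in[0,1]$ on blocks, assign length $f(B_i(t))\,dt$ to the element $dt$ of the $i$th half-line. The arc between two points of $G$ then has length
$$
d_f\big((i,s),(j,t)\big)=\int_u^s f(B_i(r))\,dr+\int_u^t f(B_j(r))\,dr,\qquad u=s\wedge t\wedge\tau_{ij}. \tag{6}
$$
This is a pseudometric. Let $G_f$ be the rooted space obtained by identifying points at distance zero and completing. We use the weights
$$
w(B)=|B|^\gamma,\qquad w_n(B)=\lambda_{N_n(B)}/\lambda_n\quad(n\ge2).
$$

By the definition of the fragmentation tree, $G_w=\mathcal T$.

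To identify $G_{w_n}$, let $C$ range over the blocks occurring in $\Pi|_{[n]}$ with $\#C\ge2$. Each $C$ corresponds to a segment of $G$ whose duration is the lifetime $L_C$ of $C$. The weight $w_n$ equals $\lambda_{\#C}/\lambda_n$ on this segment, and it vanishes off the union of these segments. Put $\xi_C=\lambda_{\#C}L_C$. Then

> $G_{w_n}$ is the tree $T_n$ with its leaf edges contracted and with length $\xi_C/\lambda_n$ on the edge below $C$.

Given $T_n$, the lifetimes $L_C$ are independent exponentials with rates $\lambda_{\#C}$. So, given $T_n$, the $\xi_C$ are i.i.d. exponentials of mean one.

Finally, define
$$
\delta_n(t)=\sup_{B\in\Pi(t)}|w_n(B)-w(B)|,\qquad \Delta_n=\int_0^\infty\delta_n(t)\,dt .
$$
The supremum runs over the countable family $(B_i(t))_{i\ge1}$, so $\delta_n$ is jointly measurable in $t$ and the sample point. From (6),
$$
\sup_{G\times G}|d_{w_n}-d_w|\le2\Delta_n,\qquad\text{and hence}\qquad d_{GH}(G_{w_n},\mathcal T)\le\Delta_n. \tag{7}
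$$

### 3.3. Dominated convergence

**Lemma 2.** *Almost surely, $\Delta_n\to0$.*

*Proof.* Since $|x^\gamma-y^\gamma|\le|x-y|^\gamma$ for $x,y\ge0$, (3) and (4) give $\delta_n(t)\to0$ a.s. for each $t$. By Fubini's theorem, almost surely $\delta_n(t)\to0$ for almost every $t$. It remains to find an almost surely integrable bound that does not depend on $n$.

Consider the proportion of pairs in $[n]$ that are still together at time $t$, and its supremum:
$$
R_n(t)=\binom n2^{-1}\sum_{1\le i<j\le n}\mathbf 1_{\{\tau_{ij}>t\}},\qquad R(t)=\sup_{n\ge2}R_n(t).
$$
If $B\in\Pi(t)$ and $m=N_n(B)\ge2$, then
$$
(m/n)^2\le2\binom m2\Big/\binom n2\le2R(t).
$$
By (5), $w_n(B)\le K(2R(t))^{\gamma/4}$. This also holds when $m\le1$, since then $w_n(B)=0$. Letting $n\to\infty$ in the last display gives $|B|^2\le2R(t)$, so $w(B)\le|B|^{\gamma/2}$ obeys the same bound. Therefore
$$
\delta_n(t)\le K\,(2R(t))^{\gamma/4}\qquad\text{for all }n\ge2,\ t\ge0. \tag{8}
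$$

Let $\mathcal E_n$ be the $\sigma$-field of events of $\Pi$ that are invariant under permutations of $[n]$. These $\sigma$-fields decrease, and exchangeability gives $R_n(t)=\mathbb P(\tau_{12}>t\mid\mathcal E_n)$. So $(R_n(t))_{n\ge2}$ is a reverse martingale, and Doob's $L^2$ inequality gives
$$
\mathbb E[R(t)^2]\le4\,\mathbb P(\tau_{12}>t)=4e^{-\lambda_2t}.
$$
By Jensen's inequality,
$$
\mathbb E\int_0^\infty R(t)^{\gamma/4}\,dt\le\int_0^\infty\big(4e^{-\lambda_2t}\big)^{\gamma/8}\,dt<\infty .
$$
The bound (8) is thus almost surely integrable, and dominated convergence applies. ∎

By (7) and Lemma 2, $d_w$ is almost surely a uniform limit of totally bounded pseudometrics. So $\mathcal T$ is compact, and the diameter of $G_{w_n}$ converges to the finite diameter of $\mathcal T$.

### 3.4. From exponential lengths to unit lengths

Let $V_n$ consist of the root and the internal vertices of $T_n$, so that $\#V_n\le n$. Let $D_n$ be the graph distance on $T_n$, and let $\widetilde D_n$ be the distance on $V_n$ given by the edge lengths $\xi_C$. Put
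$$
\eta_n=\lambda_n^{-1}\max_{V_n\times V_n}|\widetilde D_n-D_n|.
$$

**Lemma 3.** *Almost surely, $\eta_n\to0$.*

*Proof.* Fix $\varepsilon\in(0,1)$, and let $\xi$ be exponential with mean one. The two functions $\theta\mapsto\mathbb E\,e^{\theta(\pm(\xi-1)-\varepsilon)}$ equal $1$ at $\theta=0$ and have derivative $-\varepsilon$ there. Choose $\theta>0$ at which both are at most $1$.

Given $T_n$ and $x,y\in V_n$, the variable $\widetilde D_n(x,y)$ is a sum of $D_n(x,y)$ independent copies of $\xi$. The exponential Markov inequality and a union bound give
$$
\mathbb P\Big(|\widetilde D_n-D_n|>\varepsilon(D_n+\lambda_n)\text{ at some pair in }V_n\Big)\le2n^2e^{-\theta\varepsilon\lambda_n}.
$$
This is summable by Lemma 1. By the Borel–Cantelli lemma, almost surely, for all large $n$ and all pairs in $V_n$,
$$
|\widetilde D_n-D_n|\le\varepsilon(D_n+\lambda_n)\le\varepsilon(\widetilde D_n+\lambda_n)+\varepsilon|\widetilde D_n-D_n| .
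$$
Since $\widetilde D_n/\lambda_n\le\operatorname{diam}G_{w_n}$, it follows that
$$
\limsup_n\eta_n\le\frac{\varepsilon}{1-\varepsilon}\,(\operatorname{diam}\mathcal T+1).
$$
Let $\varepsilon\downarrow0$ along a sequence. ∎

### 3.5. Conclusion

Every point of $T_n/\lambda_n$ is within $1/\lambda_n$ of $V_n$. Every edge of $G_{w_n}$ has length at most $1/\lambda_n+\eta_n$, so every point of $G_{w_n}$ is within that distance of $V_n$. The two metrics on $V_n$ differ by at most $\eta_n$. Together with (7), this gives
$$
d_{GH}(T_n/\lambda_n,\mathcal T)\le\frac2{\lambda_n}+2\eta_n+\Delta_n\longrightarrow0\quad\text{a.s.} \tag{9}
$$
Since $\lambda_n\sim\Gamma(1-\gamma)n^\gamma\ell(n)$, the theorem is proved. ∎

## 4. Further consequences

Let $Q_i=\lim_{t\to\infty}(i,t)\in\mathcal T$. For $i\le n$ and large $t$, the point $(i,t)$ represents the parent of leaf $i$ in $G_{w_n}$. Write $\varepsilon_n$ for the bound in (9). The comparisons leading to (9) embed $T_n/\lambda_n$ and $\mathcal T$ in a common space, with their Hausdorff distance and the distance between their roots at most $\varepsilon_n$, and with
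$$
\operatorname{dist}(\text{leaf }i,\ Q_i)\le\varepsilon_n\qquad\text{for all }i\le n. \tag{10}
$$

**Mass measures.** The mass measure $\mu$ of $\mathcal T$ is the almost sure weak limit of $n^{-1}\sum_{i\le n}\delta_{Q_i}$ [HM04]. By (10), this empirical measure is within Prokhorov distance $\varepsilon_n$ of the uniform measure on the leaves of $T_n$. So the convergence also holds almost surely in the Gromov–Hausdorff–Prokhorov sense.

**Height functions.** In the planar setting of [HMPW, Section 4.3], the leaves are ordered like i.i.d. uniform variables $U_i$. The height function $h$ of $\mathcal T$, constructed in [HM04], is continuous, vanishes at $0$ and $1$, and has $h(U_i)$ equal to the height of $Q_i$. The leaf-height function $h_n$ vanishes at $0$ and $1$, equals the height of the $k$th leaf from the left at $k/(n+1)$, and is linear in between.

Let $U_{(1)}<\dots<U_{(n)}$ be the order statistics of $U_1,\dots,U_n$. By (10),
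$$
\max_{k\le n}\Big|\lambda_n^{-1}h_n\Big(\frac k{n+1}\Big)-h(U_{(k)})\Big|\le2\varepsilon_n .
$$
By the Glivenko–Cantelli theorem, $\max_k|U_{(k)}-k/(n+1)|\to0$ almost surely. Since $h$ is uniformly continuous, $h_n/\lambda_n\to h$ uniformly, almost surely. This recovers Theorem 15 of [HMPW], with almost sure convergence and without (2).
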